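\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\bi}{\mathbf{i}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\begin{center}
{\LARGE A majorant for coupled weighted branching trees}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the two convergence theorems of Chen and Olvera-Cravioto for linear functions on weighted branching processes and weighted branching trees. The difference between two coupled processes is dominated, path by path, by the excess of a third branching process over one of them. The Kantorovich-Rubinstein distance is then at most a difference of two explicit means, and both theorems can be read off this bound. The argument uses no recursion and treats the two models at once. A variant sharpens the explicit bounds of Chen and Olvera-Cravioto.
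\end{abstract}

\section{Introduction}

The subject of this paper is the linear stochastic fixed-point equation (SFPE)
\begin{equation}\label{eq:SFPE}
R \stackrel{\mathcal D}{=} \sum_{i=1}^N C_iR_i+Q,
\end{equation}
in which the $R_i$ are i.i.d.\ copies of $R$, independent of the real-valued vector $(Q,N,C_1,C_2,\dots)$, and $N\in\N\cup\{\infty\}$. It arises for divide and conquer algorithms \cite{Rosler,RR}, for PageRank \cite{CLO,LO} and, when $Q\equiv0$, for branching random walks \cite{Biggins,ABM}. Among its many solutions, the one that usually matters is the special endogenous solution, which is built from sums over the generations of a weighted branching process.

Chen and Olvera-Cravioto \cite{CO} showed that these sums still converge to the special endogenous solution when the law of the branching vector is only approximated, in the Kantorovich-Rubinstein distance $d_1$. They also allowed the approximating objects to be weighted branching trees, where the weight of a node may depend on its own number of offspring. Their proof starts from two Lipschitz bounds. The one for processes comes from a recursion over the generations. The one for trees comes from a three-term decomposition of products along paths, followed by a second recursion. Each of the two main theorems (Theorems 4.3 and 4.4 there; we use the arXiv numbering) is then proved once for each model. Later work covers degree correlations \cite{Olvera} and nonlinear recursions \cite{FLO} on random graphs, but we know of no other proof of the two theorems in their full generality.

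We replace these estimates with a single comparison. Given coupled weights $x$ and $\hat x$, we run a third branching process with weights $|x|+|\hat x-x|$. Expanding a product shows that its excess over the process with weights $|x|$ dominates the error. Only the means of these two processes are then needed. The first part of each theorem becomes the continuity of a polynomial, and the second parts become a geometric series and the limit $(1+o(1/j))^j\to1$.

The ingredients are elementary, and each has a precedent. The product inequality is the classical majorant estimate for infinite products \cite[Lemma 15.3]{Rudin}. The factorization along paths appears in the proof of Proposition 4.2 of \cite{CO}. The observation that a weighted branching tree is, below the root, an ordinary weighted branching process with regrouped weights is used in \cite[Section 3.1]{Olvera}. Our sharper bound rests on the identity $|x-y|=x+y-2(x\wedge y)$, familiar from Scheff\'e's lemma and maximal coupling. Our contribution is the use of a comparison process in place of the recursions. No result of \cite{CO} is assumed.

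Section \ref{S.WBP} puts the two models in a common form, and Section \ref{S.KR} collects what we need about $d_1$. The bounds and the convergence theorems are stated in Section \ref{S.Main}. Section \ref{S.App} treats the random branching laws that occur in random graphs. The proofs are in Section \ref{S.Proofs}; the two main theorems depend only on Lemma \ref{L.Mean} and Proposition \ref{P.Majorant}.

\section{Weighted branching processes}\label{S.WBP}

Let $\N_+=\{1,2,\dots\}$ and $U=\bigcup_{j\ge0}\N_+^j$, with root $\emptyset$. For $\bi=(i_1,\dots,i_j)$ write $\bi|r=(i_1,\dots,i_r)$ and $(\bi,k)=(i_1,\dots,i_j,k)$. The nodes carry i.i.d.\ vectors of one of two kinds.
\begin{itemize}
\item[] {\it Case 1} (weighted branching process): node $\bi$ carries a copy $(Q_\bi,N_\bi,C_{(\bi,1)},C_{(\bi,2)},\dots)$ of $(Q,N,C_1,C_2,\dots)$.
\item[] {\it Case 2} (weighted branching tree): node $\bi$ carries a copy $(Q_\bi,N_\bi,C_\bi)$ of $(Q,N,C)$, where $N\in\N$.
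\end{itemize}
Put $A_0=\{\emptyset\}$, $A_{j+1}=\{(\bi,k):\bi\in A_j,\ 1\le k\le N_\bi\}$, $\Pi_\emptyset=1$ and $\Pi_{(\bi,k)}=\Pi_\bi C_{(\bi,k)}$. The variables of interest are
\[
W^{(j)}=\sum_{\bi\in A_j}Q_\bi\Pi_\bi,\qquad R^{(k)}=\sum_{j=0}^kW^{(j)}.
\]

To handle the cases together, define $\X_\bi=(X_\bi(0),X_\bi(1),\dots)$ by
\[
\X_\bi=\begin{cases}
\big(Q_\bi,\ C_{(\bi,1)}1(N_\bi\ge1),\ C_{(\bi,2)}1(N_\bi\ge2),\dots\big)&\text{in Case 1},\\[1mm]
C_\bi\,\big(Q_\bi,\ 1(N_\bi\ge1),\ 1(N_\bi\ge2),\dots\big)&\text{in Case 2},
\end{cases}
\]
where the unused weight $C_\emptyset$ is replaced by $1$. For $\bi\in\N_+^j$ let
\[
T_\bi(\X)=X_\emptyset(i_1)\,X_{\bi|1}(i_2)\cdots X_{\bi|j-1}(i_j)\,X_\bi(0),
\]
so that $T_\emptyset(\X)=X_\emptyset(0)$. In both cases this product equals $Q_\bi\Pi_\bi$ if $\bi\in A_j$, and is zero otherwise. Hence
\begin{equation}\label{eq:W}
W^{(j)}=\sum_{\bi\in\N_+^j}T_\bi(\X).
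\end{equation}

An \emph{array} with laws $(\mu^*,\mu)$ is any family $\X=\{\X_\bi\}_{\bi\in U}$ of independent random sequences with law $\mu^*$ at the root and law $\mu$ at every other node. As in \cite{CO}, we assume finite first moments: $E\|\X_\bi\|_1<\infty$, where $\|\mathbf x\|_1=\sum_k|x(k)|$. We define $W^{(j)}$ on any array by \eqref{eq:W}. The \emph{parameters} of the array are
\[
\rho^*=\sum_{k\ge1}E|X_\emptyset(k)|,\qquad \rho=\sum_{k\ge1}E|X_1(k)|,\qquad q=E|X_1(0)|.
\]
In Case 1, $\mu^*=\mu$, $\rho^*=\rho=E[\sum_{i=1}^N|C_i|]$ and $q=E|Q|$. In Case 2, $\rho^*=E[N]$, $\rho=E[N|C|]$ and $q=E|CQ|$. The standard first moment formula reads as follows, with $0^0=1$.

\begin{lemma}\label{L.Mean}
For any array and any $j\ge1$, $\ \sum_{\bi\in\N_+^j}E|T_\bi(\X)|=\rho^*\rho^{j-1}q$.
\end{lemma}

In particular, the sum in \eqref{eq:W} converges absolutely a.s.

\subsection{The special endogenous solution to the linear SFPE}\label{S.Endo}

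If $\rho<1$, Lemma \ref{L.Mean} shows that $R=\sum_{j\ge0}W^{(j)}$ converges a.s.\ and in $L^1$, with
\begin{equation}\label{eq:Tail}
E|R-R^{(k)}|\le\frac{\rho^*q\,\rho^k}{1-\rho}.
\end{equation}
In Case 1, $R$ is the special endogenous solution to \eqref{eq:SFPE}.

Now suppose that, in Case 1, $Q\equiv1$, the weights are nonnegative and $\rho>0$. Given the vectors in generations $0,\dots,j-1$, the mean of $W^{(j+1)}$ is $\rho W^{(j)}$. So $W^{(j)}/\rho^j$ is a nonnegative martingale of mean one. Its a.s.\ limit $\mathcal W$ is the special endogenous solution to the homogeneous equation with weights $C_i/\rho$.

These statements also cover Case 2 when $C$ is independent of $(Q,N)$. The tree is then a weighted branching process with i.i.d.\ weights and the same value of $\rho$.

\section{The Kantorovich-Rubinstein distance}\label{S.KR}

For laws $\mu,\hat\mu$ with finite first moments on $\mathbb R^d$ or on the summable sequences, let
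\[
d_1(\hat\mu,\mu)=\inf E\|\hat{\mathbf Y}-\mathbf Y\|_1,
\]
the infimum being over all couplings of $\hat{\mathbf Y}\sim\hat\mu$ and $\mathbf Y\sim\mu$. This is a metric \cite[Chapter 6]{Villani}. We apply it to random variables through their laws.

By definition, the integrals of a $1$-Lipschitz function under $\hat\mu$ and $\mu$ differ by at most $d_1(\hat\mu,\mu)$. This has two consequences. First, the parameters of two arrays satisfy $|\hat\rho-\rho|\le d_1(\hat\mu,\mu)$. Second, if $d_1(Y_n,Z_n)\to0$ and $Z_n\Rightarrow Z$, then $Y_n\Rightarrow Z$, where $\Rightarrow$ is convergence in distribution.

Finally, the map $(x,m)\mapsto(x,1(m\ge1),1(m\ge2),\dots)$ preserves distances on $\mathbb R\times\N$. Thus in Case 2 we have $d_1(\hat\mu^*,\mu^*)=d_1(\hat\nu^*,\nu^*)$, where $\nu^*$ and $\hat\nu^*$ are the laws of $(Q,N)$ and $(\hat Q,\hat N)$.

\section{Main results}\label{S.Main}

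We first compare two arrays, and then let one of them converge to the other.

\subsection{Bounds for the Kantorovich-Rubinstein distance}

Let $\X$ and $\hat\X$ be arrays with laws $(\mu^*,\mu)$ and $(\hat\mu^*,\hat\mu)$; hats mark all quantities belonging to $\hat\X$. Couple them so that the pairs $(\X_\bi,\hat\X_\bi)$ are independent, following any coupling $\pi^*$ at the root and any coupling $\pi$ elsewhere. Put
\[
\cE^*=E\|\hat\X_\emptyset-\X_\emptyset\|_1,\qquad \cE=E\|\hat\X_1-\X_1\|_1 .
\]
For $s,t\ge0$ define the nonnegative polynomials
\[
b_0(s,t)=s,\qquad b_j(s,t)=(\rho^*+s)(\rho+t)^{j-1}(q+t)-\rho^*\rho^{j-1}q,\quad j\ge1.
\]

\begin{prop}\label{P.Majorant}
For all $j\ge0$, $\ E|\hat W^{(j)}-W^{(j)}|\le b_j(\cE^*,\cE)$. Consequently, if $\eps^*=d_1(\hat\mu^*,\mu^*)$ and $\eps=d_1(\hat\mu,\mu)$, then
\begin{equation}\label{eq:Bounds}
d_1(\hat W^{(j)},W^{(j)})\le b_j(\eps^*,\eps),\qquad d_1(\hat R^{(k)},R^{(k)})\le\sum_{j=0}^kb_j(\eps^*,\eps).
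\end{equation}
\end{prop}

This is the only bound that the theorems require. To recover the explicit bounds of \cite{CO} as well, we use a comparison process lying below both arrays. Let $\underline X_\bi(k)$ be the median of $0$, $X_\bi(k)$ and $\hat X_\bi(k)$, and let $\underline\rho^*,\underline\rho,\underline q$ be the parameters of the array $\underline\X$.

\begin{prop}\label{P.Sharp}
For all $j\ge1$,
\begin{align}
E|\hat W^{(j)}-W^{(j)}|&\le\rho^*\rho^{j-1}q+\hat\rho^*\hat\rho^{j-1}\hat q-2\,\underline\rho^*\underline\rho^{j-1}\underline q\label{eq:Sharp}\\
&\le\Big(\hat\rho^*\hat\rho^{j-1}+\rho^*q\sum_{t=0}^{j-2}\hat\rho^t\rho^{j-2-t}\Big)\cE+q\hat\rho^{j-1}\cE^*.\label{eq:Linear}
\end{align}
Equality holds in \eqref{eq:Sharp} if $0\le\hat X_\bi(k)\le X_\bi(k)$ for all $\bi$ and $k$.
\end{prop}

In Case 1 with $\pi^*=\pi$, the expression \eqref{eq:Linear} equals $\big(\hat\rho^j+E|Q|\sum_{t=0}^{j-1}\rho^t\hat\rho^{j-1-t}\big)\cE$. This is Proposition 4.1 of \cite{CO}. In Case 2 with $\rho>0$, it is at most
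\[
\Big(E[\hat N]\vee\frac{E[N]E|CQ|}{\rho}\Big)\Big(\sum_{t=0}^{j-1}\hat\rho^t\rho^{j-1-t}\Big)\cE+E|CQ|\,\hat\rho^{j-1}\cE^*,
\]
which is their Proposition 4.2.\footnote{The arXiv statement has $E|Q|$ in the last term, but its proof ends with $E|CQ|$, and the latter is needed. Take $Q=\hat Q=1$ and $C=\hat C=2$, with $N,\hat N$ Bernoulli$(1/2)$, independent at the root and equal elsewhere. Then $\cE=0$ and $\cE^*=1/2$, while $E|\hat W^{(1)}-W^{(1)}|=1$.} For $j=0$, both propositions give the bound $\cE^*$ of Proposition \ref{P.Majorant}.

\subsection{Convergence to the special endogenous solution}

Consider a sequence of weighted branching processes or trees, with laws $(\mu_n^*,\mu_n)$, parameter $\rho_n$ and variables $W^{(n,j)}$, $R^{(n,k)}$. Fix a limiting one of the same kind, with laws $(\mu^*,\mu)$. In Case 2 we assume, as in \cite{CO}, that $C$ is independent of $(Q,N)$ in the limit. Set
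\[
\eps_n=d_1(\mu_n,\mu),\qquad
\eps_n^*=d_1(\mu_n^*,\mu^*)=\begin{cases}\eps_n&\text{in Case 1},\\ d_1(\nu_n^*,\nu^*)&\text{in Case 2}.\end{cases}
\]
The following are the two main theorems of \cite{CO}, together with the remark on $d_1$ convergence made there after the first.

\begin{theo}\label{T.Homo}
Suppose $\eps_n^*+\eps_n\to0$. Then $d_1(W^{(n,j)},W^{(j)})\to0$ for every fixed $j$. Suppose in addition that $Q^{(n)}=Q\equiv1$, all weights are nonnegative and $\rho>0$. If $j_n\to\infty$ and $j_n\eps_n\to0$, then
\[
\frac{W^{(n,j_n)}}{\rho_n^{j_n}}\Rightarrow\mathcal W\qquad\text{and}\qquad\frac{W^{(n,j_n)}}{\rho^{j_n}}\Rightarrow\mathcal W .
\]
Both limits hold in $d_1$ when $E[\mathcal W]=1$.
\end{theo}

The condition $j_n\eps_n\to0$ cannot be relaxed in general. Take $N^{(n)}=N\equiv1$ and $C_1\equiv1$, and let $C_1^{(n)}$ be Bernoulli$(1-1/n)$. Then $\eps_n=1/n$ and $\mathcal W=1$, whereas $P(W^{(n,j_n)}=0)=1-(1-1/n)^{j_n}$ tends to zero only if $j_n/n\to0$.

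\begin{theo}\label{T.NonHomo}
Suppose $\eps_n^*+\eps_n\to0$. Then $d_1(R^{(n,k)},R^{(k)})\to0$ for every fixed $k$. If $\rho<1$, then also $d_1(R^{(n,k_n)},R)\to0$ for every sequence $k_n\to\infty$.
\end{theo}

\section{Applications}\label{S.App}

On a random graph, the branching laws are determined by a sigma-algebra $\mathscr F_n$, typically that of the degree sequence, and the root has a law of its own. The two results below are Theorems 5.1 and 5.3 of \cite{CO}. We do not revisit Lemmas 4.5 and 5.4 of that paper, which give sufficient conditions for the hypotheses.

\subsection{Ranking algorithms}

Let $(\mu_n^*,\mu_n)$ be $\mathscr F_n$-measurable and, given $\mathscr F_n$, build $R^{(n,k)}$ on an array with these laws. The limiting laws $(\mu^*,\mu)$ are deterministic, and $\eps_n^*,\eps_n$ are the corresponding random distances.

\begin{theo}\label{T.Rank}
Suppose $\eps_n^*+\eps_n\stackrel{P}{\to}0$. Then $R^{(n,k)}\Rightarrow R^{(k)}$ for every fixed $k$. If $\rho<1$, then $R^{(n,k_n)}\Rightarrow R$ for every sequence $k_n\to\infty$.
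\end{theo}

\subsection{The configuration model}

Given $\mathscr F_n$, let $Z^{(n,j)}$ be a Galton-Watson process whose offspring law is $\nu_n^*$ at the root and $\nu_n$ elsewhere, with means $m_n^*$ and $m_n$. Define $Z^{(j)}$ likewise from deterministic laws $\nu^*,\nu$ with means $m^*,m\in(0,\infty)$. Here $\eps_n^*=d_1(\nu_n^*,\nu^*)$ and $\eps_n=d_1(\nu_n,\nu)$.

\begin{theo}\label{T.Config}
There is a coupling under which, for any $j_n\ge1$ with $\eps_n^*+j_n\eps_n\stackrel{P}{\to}0$,
\[
\max_{1\le j\le j_n}\frac{|Z^{(n,j)}-Z^{(j)}|}{m^{j-1}}\stackrel{P}{\to}0\qquad\text{and}\qquad
\max_{1\le j\le j_n}\left|\frac{Z^{(n,j)}}{m_n^*m_n^{j-1}}-\frac{Z^{(j)}}{m^*m^{j-1}}\right|\stackrel{P}{\to}0 .
\]
\end{theo}

\section{Proofs}\label{S.Proofs}

The proofs follow the order of the statements. That of Proposition \ref{P.Sharp} is not used afterwards.

\subsection{Bounds for the Kantorovich-Rubinstein distance}

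\begin{proof}[Proof of Lemma \ref{L.Mean}]
The factors of $T_\bi(\X)$ belong to different nodes, so they are independent. Hence
\[
E|T_\bi(\X)|=E|X_\emptyset(i_1)|\ E|X_1(i_2)|\cdots E|X_1(i_j)|\ q .
\]
Sum over $i_1,\dots,i_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P.Majorant}]
The case $j=0$ is immediate, so let $j\ge1$. For real numbers $x_r,\delta_r$, multiplying out and using the triangle inequality gives
\[
\Big|\prod_{r=0}^j(x_r+\delta_r)-\prod_{r=0}^jx_r\Big|\le\prod_{r=0}^j(|x_r|+|\delta_r|)-\prod_{r=0}^j|x_r| .
\]
Define the \emph{majorant} $\overline\X$ by $\overline X_\bi(k)=|X_\bi(k)|+|\hat X_\bi(k)-X_\bi(k)|$. Applying the inequality to each path, we obtain
\begin{equation}\label{eq:Dom}
|\hat W^{(j)}-W^{(j)}|\le\sum_{\bi\in\N_+^j}T_\bi(\overline\X)-\sum_{\bi\in\N_+^j}|T_\bi(\X)| .
\end{equation}
The majorant is itself an array, with parameters at most $\rho^*+\cE^*$, $\rho+\cE$ and $q+\cE$. By Lemma \ref{L.Mean}, the right side of \eqref{eq:Dom} therefore has mean at most $b_j(\cE^*,\cE)$. To get \eqref{eq:Bounds}, sum over $j\le k$ for the second bound, and choose couplings with $\cE^*\to\eps^*$ and $\cE\to\eps$.
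\end{proof}

\begin{proof}[Proof of Proposition \ref{P.Sharp}]
Each factor of $T_\bi(\underline\X)$ lies between $0$ and the matching factor of $T_\bi(\X)$. So $T_\bi(\underline\X)$ lies between $0$ and $T_\bi(\X)$, and likewise between $0$ and $T_\bi(\hat\X)$. The triangle inequality through $T_\bi(\underline\X)$ gives
\[
|T_\bi(\hat\X)-T_\bi(\X)|\le|T_\bi(\X)|+|T_\bi(\hat\X)|-2|T_\bi(\underline\X)| ,
\]
and Lemma \ref{L.Mean} yields \eqref{eq:Sharp}. For ordered arrays, $\underline\X=\hat\X$ and $\hat W^{(j)}\le W^{(j)}$, so equality holds.

Next, for $0\le c_r\le a_r\wedge\hat a_r$, write $a_{<t}=\prod_{r<t}a_r$, and similarly for the other partial products. Telescoping gives
\begin{align*}
\prod_{r=0}^ja_r+\prod_{r=0}^j\hat a_r-2\prod_{r=0}^jc_r
&=\sum_{t=0}^j\big[c_{<t}(a_t-c_t)a_{>t}+\hat a_{<t}(\hat a_t-c_t)c_{>t}\big]\\
&\le\sum_{t=0}^j\hat a_{<t}\,(a_t+\hat a_t-2c_t)\,a_{>t}.
\end{align*}
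Take $(a_0,\dots,a_j)=(\rho,\dots,\rho,\rho^*,q)$, and let $\hat a_r$ and $c_r$ be the matching parameters of $\hat\X$ and $\underline\X$. The median $\underline x$ of $0,x,\hat x$ satisfies $|x|+|\hat x|-2|\underline x|=|\hat x-x|$. Hence $a_t+\hat a_t-2c_t$ is at most $\cE^*$ for $t=j-1$, and at most $\cE$ otherwise. This proves \eqref{eq:Linear}.
\end{proof}

\subsection{Convergence to the special endogenous solution}

In both proofs we apply \eqref{eq:Bounds} with the $n$th array as $\hat\X$.

\begin{proof}[Proof of Theorem \ref{T.Homo}]
The first claim holds because $b_j$ is a polynomial with $b_j(0,0)=0$. For the second, put $Y_n=W^{(n,j_n)}/\rho^{j_n}$ and $Z_n=W^{(j_n)}/\rho^{j_n}$. Since $j_n\eps_n\to0$,
\[
d_1(Y_n,Z_n)\le\frac1\rho\Big[(\rho^*+\eps_n^*)\Big(1+\frac{\eps_n}{\rho}\Big)^{j_n-1}(q+\eps_n)-\rho^*q\Big]\to0 .
\]
Also $c_n=(\rho/\rho_n)^{j_n}\to1$, because $|\rho_n-\rho|\le\eps_n$. As $E|Z_n|=1$, it follows that
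\[
d_1(c_nY_n,Z_n)\le c_n\,d_1(Y_n,Z_n)+|c_n-1|\to0 .
\]
By Section \ref{S.Endo}, $Z_n\to\mathcal W$ a.s., so $Y_n$ and $c_nY_n$ converge to $\mathcal W$ in distribution. If $E[\mathcal W]=1$, then $E|Z_n-\mathcal W|\to0$ by Scheff\'e's lemma, and both converge in $d_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.NonHomo}]
The first claim again follows from $b_j(0,0)=0$. If $\rho<1$, then $\rho+\eps_n<1$ for large $n$. Extend the sum in \eqref{eq:Bounds} to all $j$, sum the two geometric series, and add \eqref{eq:Tail}:
\begin{equation}\label{eq:Rbound}
d_1(R^{(n,k_n)},R)\le\eps_n^*+\frac{(\rho^*+\eps_n^*)(q+\eps_n)}{1-\rho-\eps_n}-\frac{\rho^*q}{1-\rho}+\frac{\rho^*q\,\rho^{k_n}}{1-\rho}.
\end{equation}
The right side tends to zero.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Theorem \ref{T.Rank}]
Let $f$ be bounded and $1$-Lipschitz, and suppose $\rho<1$. The bound \eqref{eq:Rbound} holds for arbitrary arrays. So on the event $\{\rho+\eps_n<1\}$, whose probability tends to one, its right side bounds $|E[f(R^{(n,k_n)})\mid\mathscr F_n]-E[f(R)]|$. This difference therefore tends to zero in probability, and in mean by bounded convergence. For fixed $k$ and any $\rho$, use \eqref{eq:Bounds} in the same way.
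\end{proof}

\begin{proof}[Proof of Theorem \ref{T.Config}]
At each node, generate both offspring numbers by applying their quantile functions to one uniform variable. Take these uniforms i.i.d.\ and independent of $\mathscr F_n$. The quantile coupling attains $d_1$ on the line, so given $\mathscr F_n$ the two arrays, with $Q\equiv C\equiv1$, have $\cE^*=\eps_n^*$ and $\cE=\eps_n$. Their majorant has $\overline X_\bi(0)=1$ and parameters $m^*+\eps_n^*$, $m+\eps_n$ and $1$. Write $\overline W^{(j)}$ for its sums \eqref{eq:W}.

By \eqref{eq:Dom}, $D_j=\overline W^{(j)}-Z^{(j)}\ge|Z^{(n,j)}-Z^{(j)}|$. Given $\mathscr F_n$ and the vectors in generations $0,\dots,j-1$, where $j\ge1$, the mean of $D_{j+1}$ is $(m+\eps_n)\overline W^{(j)}-mZ^{(j)}\ge mD_j$. Thus $D_j/m^{j-1}$ is a nonnegative submartingale given $\mathscr F_n$. For $\delta>0$, Doob's inequality gives
\[
P\Big(\max_{1\le j\le j_n}\frac{D_j}{m^{j-1}}>\delta\ \Big|\ \mathscr F_n\Big)\le\frac{(m^*+\eps_n^*)(1+\eps_n/m)^{j_n-1}-m^*}{\delta}\stackrel{P}{\to}0 .
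\]
Bounded convergence proves the first limit.

For the second, let $c_{n,j}=m^*m^{j-1}/(m_n^*m_n^{j-1})$. Since $|m_n^*-m^*|\le\eps_n^*$ and $|m_n-m|\le\eps_n$, we have $\max_{j\le j_n}|c_{n,j}-1|\stackrel{P}{\to}0$. The $j$th term of the second maximum is at most
\[
\frac{c_{n,j}\,|Z^{(n,j)}-Z^{(j)}|+|c_{n,j}-1|\,Z^{(j)}}{m^*m^{j-1}} .
\]
The nonnegative martingale $Z^{(j)}/m^{j-1}$ has an a.s.\ finite supremum, so the second limit follows from the first.
\end{proof}

\end{document}
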